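\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Dir}{\mathbf{Dir}}
\newcommand{\Ram}{\mathbf{Ram}}
\newcommand{\PHarm}{\mathbf{PHarm}^*}
\newcommand{\PEig}{\mathbf{PEig}^*}
\newcommand{\Dm}{\mathring{D}}
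\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\del}{\partial}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\lVert#1\rVert}
\newcommand{\Inner}[1]{\langle#1\rangle}
\newcommand{\defined}[1]{\textbf{#1}}
\newcommand{\qandq}{\quad\text{and}\quad}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}

\title{Non-degenerate $\Z/2\Z$ harmonic spinors in dimension three\\ without Nash--Moser theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  He, Parker, and Walpuski proved that the non-degenerate $\Z/2\Z$ harmonic spinors on a closed $3$--manifold form a tame Fréchet manifold whose projection to the space of Dirac bundle structures is uniformly Fredholm of index $-1$.
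  This article gives a short, self-contained proof of this theorem and of its analogue for eigenspinors.
  The equation is solved in a single pair of Banach spaces, in which the branching locus is merely $C^{1,\alpha}$.
  Neither the Nash--Moser theorem nor any tame estimate for the Dirac operator is needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Sec_Introduction}

$\Z/2\Z$ harmonic spinors entered gauge theory through the work of Taubes, as limits of diverging sequences of solutions.
Their deformation theory is a free boundary problem in codimension two:
if the metric or the connection changes, then the branching locus has to move.
This problem was studied by Takahashi \cite{Tak15} and Parker \cite{Par23} and, for $1$--forms, by Donaldson \cite{Don21}.
He, Parker, and Walpuski \cite{HPW26} determined the structure of the universal moduli space by combining Nash--Moser theory with the regularity theory of Bera and Walpuski \cite{BW25}.
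The aim here is to prove their main theorem without either.

\medskip

Let $X$ be a closed connected $3$--manifold and $S$ a Euclidean vector bundle of rank $4$ over $X$.
A \defined{Dirac bundle structure} $\bp=(g;\gamma,\nabla)$ consists of a Riemannian metric, a skew-adjoint Clifford multiplication on $S$, and an orthogonal connection for which $\gamma$ is parallel.
These form a tame Fréchet manifold $\Dir$.
A \defined{ramified Euclidean line bundle} with smooth branching locus is a Euclidean line bundle $\fl$ over the complement of a smooth link $Z\subseteq X$ with monodromy $-1$ around every meridian.
Their isometry classes form a Fréchet manifold $\Ram$, whose charts describe nearby links as normal graphs over $Z$.
Denote by $D_\bp^\fl$ the Dirac operator on $S\otimes\fl$ over $X\setminus Z$.
A section $\Phi$ of $S\otimes\fl$ is \defined{non-degenerate} if $\abs{\Phi}\asymp\dist(-,Z)^{1/2}$ near $Z$.
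Set
\begin{equation*}
  \PEig
  :=
  \coprod_{(\bp,\lambda,[\fl])\in\Dir\times\R\times\Ram}
  \bigl\{\Phi\in H^1\setminus\{0\} : D_\bp^\fl\Phi=\lambda\Phi \text{ and $\Phi$ is non-degenerate}\bigr\}/\R^\times
\end{equation*}
and denote by $\PHarm\subseteq\PEig$ the subset on which $\lambda=0$.

A tame smooth map is \defined{uniformly Fredholm} of index $k-\ell$ if, in suitable charts around every point, it has the form
\begin{equation*}
  T\times\R^k\ni(y,\tau)\mapsto(y,A(y,\tau))\in T\times\R^\ell
\end{equation*}
with $T$ a tame Fréchet space and $A$ smooth.

\begin{theorem}[{\cite[Theorem 1.1]{HPW26}}]
  \label{Thm_Harm}
  $\PHarm$ admits a tame Fréchet manifold structure for which $\pr_\Dir\colon\PHarm\to\Dir$ is uniformly Fredholm of index $-1$.
\end{theorem}

Allowing an eigenvalue costs nothing, so the following is proved at the same time.

\begin{theorem}[{\cite[Theorem 1.6]{HPW26}}]
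  \label{Thm_Eig}
  $\PEig$ admits a tame Fréchet manifold structure for which $\pr_\Dir\colon\PEig\to\Dir$ is uniformly Fredholm of index $0$ and $\lambda\colon\PEig\to\R$ is smooth.
\end{theorem}

\begin{remark}
  \label{Rmk_Topology}
  For the structures constructed below the projection to $\Ram$ is smooth, and the underlying topology is the \defined{natural topology}.
  This is the coarsest topology for which the projection to $\Dir\times\R\times\Ram$ is continuous and, for every ball $B\subseteq X$, the class of $\Phi|_B$ in the projectivisation of $L^2(B,S)$ is continuous on the open subset where $\bar B\cap Z=\varnothing$.
  By unique continuation, this class is defined and the topology is Hausdorff.
\end{remark}

Here is an outline of the proof. Fix $\alpha:=1/4$.
\begin{enumerate}
\item
  A displacement $\eta\in C^{1,\alpha}$ of $Z$ can be undone by a change of variables which restores the symbol of the Dirac operator $D$ along $Z$.
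  If $r$ denotes the distance to $Z$, then this changes $D$ by $O(r^\alpha)\del+O(r^{\alpha-1})$.
  On a spinor of size $r^{1/2}$ the resulting error has size $r^{\alpha-1/2}$.
  The only estimate needed for this is Hardy's inequality (Section~\ref{Sec_Universal}).
\item
  Conversely, if $\psi$ lies in the domain of a suitable self-adjoint extension of $D$ and $D\psi$ has size $r^{\alpha-1/2}$,
  then $\psi$ is the sum of a spinor of size $r^{1/2}$ and of the variation caused by a displacement $\eta\in C^{1,\alpha}$ (Section~\ref{Sec_Linear}).
  The two exponents agree, so the ordinary implicit function theorem applies.
\item
  The resulting branching loci are smooth because the problem is equivariant under translation along $Z$.
  A solution is locally determined by its parameter and finitely many real numbers.
  Since smooth maps into finite-dimensional spaces are automatically tame, so are the transition maps (Section~\ref{Sec_Construction}).
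\end{enumerate}

\begin{remark}
  \label{Rmk_Sun}
  The closest earlier work is that of Sun \cite{Sun26}, who proved Donaldson's theorem on $\Z/2\Z$ harmonic $1$--forms with the Banach implicit function theorem.
  Three devices used below are already combined there:
  diffeomorphisms which preserve the normal structure, due to Donaldson \cite{Don21};
  tangential smoothing at scale $r$, which Parker \cite{Par24} used for $\Z/2\Z$ harmonic spinors;
  and the use of a flow parameter to gain regularity, which goes back to Angenent \cite{Ang90}.
  Sun works with a scalar potential, which general spinors do not have.
  His spaces are weighted edge Sobolev spaces of high order, and the estimates involve Bessel functions and a Littlewood--Paley decomposition.
  The simplification made here is to use only one derivative of the spinor, measured in a Morrey norm.
\end{remark}

\begin{remark}
  \label{Rmk_Credit}
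  Two ideas are taken from \cite{HPW26}:
  moving $Z$ amounts to passing to a self-adjoint extension of $D$ (their approach follows a suggestion of Donaldson),
  and variations of $\nabla$ give transversality.
  Such extensions are studied in \cite{PSS18,BW25}.
  The inequalities in Section~\ref{Sec_Charts} are well known; cf.~\cite{Tak15,Par23,BW25}.
  The iteration in Section~\ref{Sec_Campanato} is Campanato's method \cite{Cam65}.
  Li, Parise, and Zhang \cite{LPZ26} use iterations of this kind to prove a far more general regularity theorem for branching loci.
  No result from these articles is assumed below.
\end{remark}

\begin{remark}
  \label{Rmk_Scope}
  The proof in \cite{HPW26} realises $\PHarm$ inside a projectivised tame Fréchet space bundle.
  That bundle, its smoothing operators, the residue map, and the Kosmann lift do not appear here.
  The further results of \cite{HPW26}, on dimension four and on differential forms, are not addressed.
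\end{remark}

\paragraph{Preliminaries}
The words \emph{smooth} and \emph{tame} are used as in \cite{Ham82}.
Besides textbook functional analysis and interior elliptic estimates, the proof uses two results.
The first is unique continuation \cite{Aro57}: an eigenspinor on a connected manifold which vanishes on a non-empty open subset is zero.
The second is the implicit function theorem with parameters.

\begin{theorem}[{\cite[Theorem 2.3]{Glo06}}]
  \label{Thm_IFT}
  Let $T$ be a Fréchet space, $E_1,E_2$ Banach spaces, and $f$ a smooth map from an open subset of $T\times E_1$ to $E_2$.
  If $f(\xi_0,e_0)=0$ and the partial derivative of $f$ with respect to $E_1$ at $(\xi_0,e_0)$ is bijective,
  then near $(\xi_0,e_0)$ the zero set of $f$ is the graph of a smooth map from a neighbourhood of $\xi_0$ to $E_1$.
\end{theorem}

For $\bq=(\bp,\lambda)\in\Dir\times\R$ set $D_\bq^\fl:=D_\bp^\fl-\lambda$.
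The notation treats $Z$ as a single circle.
In general, every construction near $Z$ is carried out for each component; if $Z=\varnothing$, then it is void.

\section{Dirac operators near the branching locus}
\label{Sec_Local}

In this section $\bq$ and $(Z,\fl)$ are fixed, and $D:=D_\bq^\fl$.
Derivatives are taken in the sense of distributions on $X\setminus Z$.

\subsection{Adapted charts}
\label{Sec_Charts}

\begin{definition}
  An \defined{adapted chart} consists of
  a tubular neighbourhood
  \begin{equation*}
    N\cong\{(t,z)\in\R/L\Z\times\C : \abs{z}<\delta\}
  \end{equation*}
  of $Z=\{z=0\}$,
  an isomorphism of $\fl|_{N\setminus Z}$ with the pullback of the Möbius bundle over the punctured disc,
  and a conformal trivialisation $S|_N\cong N\times\C^2$,
  such that along $Z$, with $z=x+iy$, the frame $(\del_t,\del_x,\del_y)$ is orthonormal and acts on $S$ as
  \begin{equation*}
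    \sigma_0=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
    \sigma_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
    \sigma_2=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
  \end{equation*}
\end{definition}

Adapted charts exist.
Indeed, since $S$ has rank $4$, every orthonormal frame satisfies $\gamma(e_0)\gamma(e_1)\gamma(e_2)=\pm1$.
This orients $X$, so $Z$ has a normal framing for which the sign agrees with $\sigma_0\sigma_1\sigma_2=1$.
After twisting the framing once, if necessary, $\fl$ is trivial along the longitude.
The isometries $S|_Z\cong\C^2$ which are Clifford linear form an $\mathrm{Sp}(1)$--bundle over the circle, and this has a section.
Shrink $\delta$ so that $\delta\leq\min\{1,L/4\}$ and the chart extends smoothly to $\bar N$.

In an adapted chart a spinor is a pair $\psi=(\psi^+,\psi^-)$ of \defined{odd} functions; that is: single-valued functions multiplied by $z^{1/2}$.
Extend $r:=\abs{z}$ to a smooth function on $X\setminus Z$ with $r\geq\delta$ outside $N$, and extend the trivial connection on $N$ to a connection $\del$ on $S$.
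The operator $D$ has smooth coefficients on $N$, and
\begin{equation}
  \label{Eq_Model}
  D=\Dm+O(r)\del+O(1)
  \quad\text{with}\quad
  \Dm:=\begin{pmatrix}i\del_t&-2\del_z\\2\del_{\bar z}&-i\del_t\end{pmatrix}.
\end{equation}
For $0<\varepsilon\leq\delta$ let $\chi_\varepsilon$ be a cut-off function of $r$, equal to $1$ for $r\leq\varepsilon/2$, supported in $\{r<\varepsilon\}$, and with $\abs{\del\chi_\varepsilon}\lesssim1/\varepsilon$.
Set $\chi:=\chi_\delta$.
For $t_0\in Z$ and $0<\rho\leq\delta$ set
\begin{equation*}
  C_\rho(t_0):=\{\abs{t-t_0}<\rho,\ r<\rho\}
  \qandq
  \Abs{\psi}_{t_0,\rho}:=\Abs{\psi}_{L^2(C_\rho(t_0))},
\end{equation*}
computed with the Euclidean metrics of the chart.
The centre $t_0$ is often omitted. Constants never depend on $t_0$ or $\rho$.

The angular frequencies of an odd function lie in $\frac12+\Z$. This gives \defined{Hardy's inequality}
\begin{equation}
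  \label{Eq_Hardy}
  \Abs{\phi/r}_\rho\leq2\Abs{\del\phi}_\rho.
\end{equation}
Conversely, if $\phi/r\in L^2$ and $D\phi\in L^2$, then $\phi\in H^1$ and
\begin{equation}
  \label{Eq_Elliptic}
  \Abs{\del\phi}_{L^2}\lesssim\Abs{D\phi}_{L^2}+\Abs{\phi}_{L^2}.
\end{equation}
Indeed, the Weitzenböck formula proves this for $(1-\chi_\varepsilon)\phi$, and $\Abs{\del\chi_\varepsilon\otimes\phi}_{L^2}\to0$ as $\varepsilon\to0$.
Suppose that $\psi,D\psi\in L^2(C_\rho)$, and let $\zeta$ be a cut-off function for $C_{\rho/2}\subseteq C_\rho$.
Applying \eqref{Eq_Elliptic} to $r\zeta\psi$ and to $\rho\zeta\psi$ gives
\begin{align}
  \label{Eq_Weighted}
  \Abs{r\del\psi}_{\rho/2}&\lesssim\Abs{\psi}_\rho+\rho\Abs{D\psi}_\rho, \\
  \label{Eq_Caccioppoli}
  \rho\Abs{\del\psi}_{\rho/2}&\lesssim\Abs{\psi}_\rho+\rho\Abs{D\psi}_\rho
  \quad\text{provided } \psi/r\in L^2(C_\rho).
\end{align}
The same holds for $\Dm$.
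By \eqref{Eq_Model} and \eqref{Eq_Weighted}, for $\psi\in L^2$ the conditions $D\psi\in L^2$ and $\Dm\psi\in L^2$ are equivalent near $Z$.

\subsection{The model operator}

\begin{prop}
  \label{Prop_Model}
  Consider odd spinors on $\R\times\C$ which are either $L$--periodic or $L$--anti-periodic in $t$, with norms taken over one period.
  The operator $\Dm$ is self-adjoint on the domain $\{\psi\in L^2:\Dm\psi\in L^2,\ \psi^-\in H^1\}$, and on this domain
  \begin{equation}
    \label{Eq_Identity}
    \Abs{\Dm\psi}_{L^2}^2=\Abs{\del_t\psi^+}_{L^2}^2+4\Abs{\del_{\bar z}\psi^+}_{L^2}^2+\Abs{\del\psi^-}_{L^2}^2.
  \end{equation}
  In the anti-periodic case $\Dm$ is invertible and $\Abs{\Dm^{-1}}\leq L/\pi$.
\end{prop}

\begin{proof}
  By \eqref{Eq_Hardy}, the odd functions with compact support in $\C\setminus\{0\}$ are dense among the odd $H^1$ functions on $\C$.
  On the latter, therefore, $T:=-2\del_z$ satisfies $\Abs{Tu}_{L^2}=\Abs{\del u}_{L^2}$.
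  Thus $T$ is closed, and $T^*$ is $2\del_{\bar z}$ on its maximal domain.
  On the Fourier mode $e^{i\nu t}$ the operator $\Dm$ is
  \begin{equation*}
    \begin{pmatrix}0&T\\T^*&0\end{pmatrix}+\begin{pmatrix}-\nu&0\\0&\nu\end{pmatrix}.
  \end{equation*}
  The first summand is self-adjoint.
  The second is bounded, symmetric, and anti-commutes with the first.
  The direct sum over $\nu$ is therefore self-adjoint, satisfies \eqref{Eq_Identity}, and has the stated domain.
  In the anti-periodic case $\abs{\nu}\geq\pi/L$.
\end{proof}

\subsection{Leading order terms}

Two expansions are needed: one for eigenspinors and one for solutions of the model equation.

\begin{prop}
  \label{Prop_Leading}
  If $\Phi\in H^1$ and $D\Phi=0$, then there are $h_\pm\in C^\infty(Z,\C)$ such that on $N$
  \begin{equation*}
    \Phi=(h_+z^{1/2},h_-\bar z^{1/2})+R
    \quad\text{with}\quad
    \abs{R}+r\abs{\del R}=O(r).
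  \end{equation*}
  In particular, $\Phi$ is non-degenerate if and only if $(h_+,h_-)$ has no zeros.
\end{prop}

Set $\Theta:=(z^{-1/2},0)$.
Denote by $\cQ_{t_0}$ the space of spinors
\begin{equation*}
  Q=\bigl(q_1(t-t_0)z^{-1/2}+q_2z^{1/2},\ iq_1z^{1/2}+q_3\bar z^{1/2}\bigr)
  \quad\text{with}\quad q_1,q_2,q_3\in\C,
\end{equation*}
and set $\abs{Q}:=\max_j\abs{q_j}$.
These spinors lie in the kernel of $\Dm$. By homogeneity and \eqref{Eq_Model},
\begin{equation}
  \label{Eq_Sizes}
  \Abs{\Theta}_\rho\asymp\rho
  \qandq
  \Abs{Q}_{t_0,\rho}+\Abs{DQ}_{t_0,\rho}\lesssim\rho^2\abs{Q}.
\end{equation}

\begin{prop}
  \label{Prop_Decay}
  If $\psi\in L^2(C_\rho(t_0))$, $\psi^-\in H^1(C_\rho(t_0))$, and $\Dm\psi=0$,
  then there are $c\in\C$ and $Q\in\cQ_{t_0}$ such that for every $\theta\in(0,1]$
  \begin{equation*}
    \rho\abs{c}+\rho^2\abs{Q}\lesssim\Abs{\psi}_\rho
    \qandq
    \Abs{\psi-c\Theta-Q}_{\theta\rho}\lesssim\theta^{5/2}\Abs{\psi}_\rho.
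  \end{equation*}
\end{prop}

Both follow from the next lemma, which is a statement about the Cauchy--Riemann operator in the plane.

\begin{lemma}
  \label{Lem_Expansion}
  Let $\psi$ be a smooth odd spinor on the unit cylinder $C_1$ minus its axis. Suppose that for every $k\geq0$
  \begin{equation*}
    m_k:=\Abs{\del_t^k\psi^+}_{L^2}+\Abs{\del_t^k\psi^-}_{L^\infty}+\Abs{\del_t^k\Dm\psi}_{L^\infty}<\infty.
  \end{equation*}
  There are smooth functions $h,h_\pm$ of $t$ such that on $C_{1/2}$
  \begin{equation*}
    \psi=\bigl(hz^{-1/2}+h_+z^{1/2},\ ih'z^{1/2}+h_-\bar z^{1/2}\bigr)+O(r).
  \end{equation*}
  Their $C^2$ norms and the constant in $O(r)$ are $\lesssim m_0+\dots+m_4$.
\end{lemma}

\begin{proof}
  Let $u$ be an odd $L^2$ function on a disc with $f:=\del_{\bar z}u$ bounded. Set
  \begin{equation*}
    u_1(z):=\frac{z^{3/2}}{\pi}\int\frac{w^{-3/2}f(w)}{z-w}\,\mathrm{d}^2w.
  \end{equation*}
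  This satisfies $\del_{\bar z}u_1=f$.
  Since $\abs{w}^{-3/2}\abs{1-w}^{-1}$ is integrable over $\C$, scaling gives $\abs{u_1}\lesssim r\Abs{f}_{L^\infty}$.
  The function $z^{1/2}(u-u_1)$ is single-valued, holomorphic, and square-integrable, so it extends over the origin.
  On any smaller disc, therefore,
  \begin{equation*}
    u=c_0z^{-1/2}+c_1z^{1/2}+O(r).
  \end{equation*}
  The coefficients are linear in $u$. They and the constant in $O(r)$ are $\lesssim\Abs{u}_{L^2}+\Abs{\del_{\bar z}u}_{L^\infty}$.

  Since $2\del_{\bar z}\psi^+=(\Dm\psi)^-+i\del_t\psi^-$, every $t$--derivative of $\psi^+(t,-)$ is bounded in this norm, uniformly in $t$.
  This gives the expansion of $\psi^+$ with smooth $h$ and $h_+$.
  It also gives $\del_t^k\psi^+=h^{(k)}z^{-1/2}+O(1)$ for $r\leq3/4$.
  In this region $u:=\psi^--ih'z^{1/2}$ and
  \begin{equation*}
    2\del_zu=i(\del_t\psi^+-h'z^{-1/2})-(\Dm\psi)^+
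  \end{equation*}
  are thus bounded, as are their $t$--derivatives.
  Apply the first paragraph to $\bar u$. The coefficient $c_0$ vanishes because $u$ is bounded.
\end{proof}

The $L^\infty$ bounds required by Lemma~\ref{Lem_Expansion} come from the following observation.
Suppose that $u$ is odd, that it solves a homogeneous linear elliptic system with smooth coefficients on a fixed cylinder minus its axis, and that $u,\del_tu\in H^1$.
On any smaller cylinder
\begin{equation}
  \label{Eq_Sup}
  \abs{u}+r\abs{\del u}
  \lesssim\sup_t\Abs{u(t,-)/r}_{L^2}
  \lesssim\Abs{\del u}_{L^2}+\Abs{\del\del_tu}_{L^2}.
\end{equation}
Indeed, the middle term controls the root mean square of $u$ over each ball whose radius is comparable to its distance from the axis, so the first inequality is the rescaled interior estimate.
The second follows from the Sobolev inequality in $t$ and \eqref{Eq_Hardy}.

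\begin{proof}[Proof of Proposition~\ref{Prop_Leading}]
  If $u\in H^1$ is supported in $N$ and $\del_tDu\in L^2$, then \eqref{Eq_Elliptic} applied to difference quotients in $t$ shows that $\del_tu\in H^1$.
  By induction, $\del_t^k(\chi\Phi)\in H^1$ for every $k$.
  The tuple $(\Phi,\dots,\del_t^k\Phi)$ solves a triangular system with $D$ on the diagonal.
  By \eqref{Eq_Sup}, $\del_t^k\Phi$ and $r\del\del_t^k\Phi$ are bounded, and by \eqref{Eq_Model} so is $\del_t^k\Dm\Phi$.
  Lemma~\ref{Lem_Expansion} applies after rescaling, and $h=0$ because $\Phi$ is bounded.
  Thus $R=O(r)$.
  Applying $D$ to the leading term shows that $\abs{DR}+r\abs{\del DR}=O(r^{1/2})$.
  The rescaled interior estimate now gives $\del R=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Decay}]
  By translation and scaling, assume that $t_0=0$, $\rho=1$, and $\Abs{\psi}_1=1$.
  For a cut-off function $\zeta$, \eqref{Eq_Identity} bounds $\del_t(\zeta\psi)$ and $\del(\zeta\psi^-)$ in $L^2$.
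  Repeating this for the $t$--derivatives of mollifications of $\psi$ in $t$ gives
  \begin{equation*}
    \Abs{\del_t^k\psi}_{3/4}+\Abs{\del\del_t^k\psi^-}_{3/4}\lesssim_k1.
  \end{equation*}
  Since $\del_t^k\psi^-$ is harmonic, \eqref{Eq_Sup} bounds it on $C_{1/2}$.
  Apply Lemma~\ref{Lem_Expansion} on $C_{1/2}$, and set $c:=h(0)$ and $(q_1,q_2,q_3):=(h'(0),h_+(0),h_-(0))$.
  On $C_{1/4}$ Taylor's theorem gives
  \begin{equation*}
    \abs{\psi-c\Theta-Q}\lesssim t^2r^{-1/2}+\abs{t}r^{1/2}+r.
  \end{equation*}
  This proves the assertion for $\theta\leq1/4$. For $\theta>1/4$ it follows from the bounds on $c$ and $Q$.
\end{proof}

\section{The universal Dirac operator on a fixed Banach space}
\label{Sec_Universal}

For the rest of this article fix $(\bq_0,[\fl];[\Phi_0])\in\PEig$, with $\bq_0=(\bp_0,\lambda_0)$ and branching locus $Z$, and set $D:=D_{\bq_0}^\fl$.
Choose a ball $B$ with $\bar B\subseteq X\setminus Z$ on which $\Phi_0$ has no zeros, and an adapted chart with $\bar N\cap\bar B=\varnothing$.

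The matrices $\sigma_0,\sigma_1,\sigma_2$ commute with the action of the quaternions generated by $i$ and $\mathbf{j}(\psi^+,\psi^-):=(-\overline{\psi^-},\overline{\psi^+})$.
The leading term of $\Phi_0$ is $(h_++h_-\mathbf{j})(z^{1/2},0)$, and $h_++h_-\mathbf{j}$ has no zeros.
Composing the trivialisation with $2(h_++h_-\mathbf{j})^{-1}$ yields an adapted chart in which
\begin{equation}
  \label{Eq_Normalised}
  \Phi_0=(2z^{1/2},0)+R
  \quad\text{with}\quad
  \abs{R}+r\abs{\del R}=O(r).
\end{equation}
This chart is used from now on.

\begin{definition}
  For $\mu>0$ define the \defined{Morrey norm}
  \begin{equation*}
    [f]_\mu:=\Abs{f}_{L^2}+\sup_{t_0\in Z,\ 0<\rho\leq\delta}\rho^{-\mu}\Abs{f}_{t_0,\rho}.
  \end{equation*}
  Denote by $\cX\subseteq H^1$ and $\cY\subseteq L^2$ the Banach spaces defined by the norms
  \begin{equation*}
    \Abs{\phi}_\cX:=\Abs{\phi}_{L^2}+[\del\phi]_1+[D\phi]_{1+\alpha}
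    \qandq
    \Abs{f}_\cY:=[f]_{1+\alpha}.
  \end{equation*}
\end{definition}

By \eqref{Eq_Normalised}, $\Phi_0\in\cX$.

\subsection{Moving the branching locus}

Throughout, $(\bq,\eta)$ ranges over a small neighbourhood of $(\bq_0,0)$ in $(\Dir\times\R)\times C^{1,\alpha}(Z,\C)$.
Denote by $Z_\eta\subseteq\{r<\delta/2\}$ the graph of $\eta$, and by $\fl_\eta$ the Euclidean line bundle over $X\setminus Z_\eta$ which agrees with $\fl$ on $\{r\geq\delta/2\}$.

Let $g$ and $\gamma$ be the metric and the Clifford multiplication of $\bq$ at the point $(t,\eta(t))$, and set $w:=(1,\eta'(t))$.
The Gram--Schmidt process turns $(w,\del_x,\del_y)$ into a $g$--orthonormal frame $(e_0,e_1,e_2)$.
Define real matrix-valued functions on $Z$ by
\begin{equation*}
  M:=\abs{w}_g\,(e_0,e_1,e_2),\quad
  U:=\frac14\Bigl(1-\sum_{j=0}^2\gamma(e_j)\sigma_j\Bigr),\qandq
  W:=\abs{w}_g\,U^{-1}.
\end{equation*}
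At $(\bq_0,0)$ all three are the identity.
Both $(\gamma(e_j))$ and $(\sigma_j)$ satisfy the Clifford relations and have product $1$.
They thus define two representations of the quaternion group of order eight, and $U$ is the intertwiner obtained by averaging:
\begin{equation}
  \label{Eq_Intertwiner}
  \gamma(e_j)U=U\sigma_j.
\end{equation}
Composition is a smooth map $C^\infty\times C^1\to C^1$, and $C^\alpha$ is a Banach algebra.
Therefore, $M,U,W\in C^\alpha(Z)$ depend smoothly on $(\bq,\eta)$.

Choose $\varrho\in C_c^\infty(\R)$ with $\int\varrho=1$. For $c\in C^\alpha(Z)$ set
\begin{equation*}
  (\ext c)(t,z):=\int_\R c(t+rs)\varrho(s)\,\mathrm{d}s.
\end{equation*}
This extends $c$, and $\ext\colon C^\alpha(Z)\to C^\alpha(N)$ is bounded.
The derivatives of the kernel have integral zero, so
\begin{equation}
  \label{Eq_Ext}
  \abs{\del^k\ext c}\lesssim r^{\alpha-k}\Abs{c}_{C^\alpha}
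  \quad\text{for } k=1,2.
\end{equation}
A function which is $O(r^\alpha)$ and has gradient $O(r^{\alpha-1})$ is of class $C^\alpha$.
This applies to $x\,\del\ext c$ and $y\,\del\ext c$.
Hence $x\ext c$ and $y\ext c$ have $C^{1,\alpha}$ norms $\lesssim\Abs{c}_{C^\alpha}$, and their differentials along $Z$ are $c\,\mathrm{d}x$ and $c\,\mathrm{d}y$.

For $c\in\{M,U,W\}$ set $\tilde c:=1+\chi\ext(c-1)$, and define
\begin{equation*}
  F(t,z):=(t,\chi\eta(t))+\tilde M(t,z)\cdot(0,z).
\end{equation*}
Extend $F$, $\tilde U$, and $\tilde W$ by the identity outside $N$.
By the above, $F\in C^{1,\alpha}$ depends smoothly on $(\bq,\eta)$.
It is $C^1$--close to the identity, hence a diffeomorphism of $X$.
It maps $Z$ to $Z_\eta$, pulls $\fl_\eta$ back to $\fl$, and satisfies $\mathrm{d}F=M$ along $Z$.

\begin{definition}
  A section $\phi$ of $S\otimes\fl$ \defined{corresponds} to the section $\Phi$ of $S\otimes\fl_\eta$ with $\Phi\circ F=\tilde U\phi$.
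  The \defined{universal Dirac operator} is defined by
  \begin{equation*}
    P_{\bq,\eta}\phi:=\tilde W\cdot(D_\bq^{\fl_\eta}\Phi)\circ F.
  \end{equation*}
\end{definition}

\begin{prop}
  \label{Prop_Smooth}
  The following hold:
  \begin{enumerate}
  \item
    $(\bq,\eta)\mapsto P_{\bq,\eta}$ is a smooth map into the Banach space of bounded operators $\cX\to\cY$, and $P_{\bq_0,0}=D$.
  \item
    The elements of $\ker P_{\bq,\eta}\subseteq\cX$ correspond precisely to those $\Phi\in H^1$ with $D_\bq^{\fl_\eta}\Phi=0$ which satisfy
    \begin{equation}
      \label{Eq_Growth}
      \int_{B_\rho(p)}\abs{\del\Phi}^2+\frac{\abs{\Phi}^2}{\dist(-,Z_\eta)^2}=O(\rho^2)
      \quad\text{uniformly in } p\in Z_\eta.
    \end{equation}
    If $\eta$ is smooth, then \eqref{Eq_Growth} follows from the other two conditions.
  \end{enumerate}
\end{prop}

\begin{proof}
  Outside $N$, $P_{\bq,\eta}=D_\bq^\fl$.
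  On $N$ write $D_\bq^{\fl_\eta}=\sum_ks^k\del_k+s$ with smooth matrix-valued coefficients. By the chain rule,
  \begin{equation}
    \label{Eq_P}
    P_{\bq,\eta}\phi=\tilde W\Bigl(\sum_{j,k}(s^k\circ F)\,((\mathrm{d}F)^{-1})^j_k\,\del_j+s\circ F\Bigr)(\tilde U\phi).
  \end{equation}
  By \eqref{Eq_Ext}, therefore, $P_{\bq,\eta}=D+a\del+b$, where $a\in C^\alpha$ and $r^{1-\alpha}b\in L^\infty$ depend smoothly on $(\bq,\eta)$.
  Along $Z$ the $j$--th row of $(\mathrm{d}F)^{-1}=M^{-1}$ is the covector $g(e_j,-)/\abs{w}_g$.
  The coefficient of $\del_j\phi$ in \eqref{Eq_P} along $Z$ is thus $U^{-1}\gamma(e_j)U$, which is $\sigma_j$ by \eqref{Eq_Intertwiner}.
  Hence $a$ vanishes on $Z$, and $\abs{a}\lesssim r^\alpha\Abs{a}_{C^\alpha}$.
  By \eqref{Eq_Hardy},
  \begin{equation}
    \label{Eq_Product}
    [a\del\phi+b\phi]_{1+\alpha}
    \lesssim
    \bigl(\Abs{a}_{C^\alpha}+\Abs{r^{1-\alpha}b}_{L^\infty}\bigr)\bigl(\Abs{\phi}_{L^2}+[\del\phi]_1\bigr).
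  \end{equation}
  This proves (1).

  The map $F$ is bi-Lipschitz, and $\tilde U^{\pm1}$ and $r\del\tilde U^{\pm1}$ are bounded.
  By \eqref{Eq_Hardy}, therefore, $\Phi$ lies in $H^1$ and satisfies \eqref{Eq_Growth} if and only if $\phi\in H^1$ and $[\del\phi]_1<\infty$.
  If, in addition, $P_{\bq,\eta}\phi=0$, then $D\phi\in\cY$ by \eqref{Eq_Product}, so $\phi\in\cX$.
  The final assertion is Proposition~\ref{Prop_Leading} for $\bq$ and $\fl_\eta$.
\end{proof}

\subsection{The derivative with respect to the branching locus}

For $\eta\in C^{1,\alpha}(Z,\C)$ denote by $v$, $\dot U$, and $\dot W$ the derivatives of $F$, $\tilde U$, and $\tilde W$ at $(\bq_0,0)$ in the direction $\eta$.
Set
\begin{equation*}
  \Psi(\eta):=\del_v\Phi_0-\dot U\Phi_0.
\end{equation*}
This spinor is supported in $N$ and is $\R$--linear in $\eta$.

\begin{prop}
  \label{Prop_Psi}
  The derivative of $P_{\bq,\eta}\Phi_0$ at $(\bq_0,0)$ in the direction $\eta$ is $-D\Psi(\eta)$. Moreover,
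  \begin{equation}
    \label{Eq_Psi}
    \Abs{D\Psi(\eta)}_\cY\lesssim\Abs{\eta}_{C^{1,\alpha}}
    \qandq
    \abs{\Psi(\eta)-\chi\eta\Theta}\lesssim\abs{\eta(t)}+r^{1/2}\Abs{\eta}_{C^{1,\alpha}}.
  \end{equation}
\end{prop}

\begin{proof}
  By \eqref{Eq_P}, the derivative is $\dot WD\Phi_0+[\del_v,D]\Phi_0+D(\dot U\Phi_0)$.
  This equals $-D\Psi(\eta)$ because $D\Phi_0=0$.
  The first estimate now follows from Proposition~\ref{Prop_Smooth}.
  The second follows from \eqref{Eq_Normalised}, because $\abs{v-(0,\chi\eta)}+r\abs{\dot U}\lesssim r\Abs{\eta}_{C^{1,\alpha}}$.
\end{proof}

\section{The linearised equation}
\label{Sec_Linear}

By Proposition~\ref{Prop_Psi}, the linearisation of $P_{\bq_0,\eta}\phi$ at $(0,\Phi_0)$ is $(\eta,\phi)\mapsto D(\phi-\Psi(\eta))$.
This section identifies it with a restriction of a self-adjoint Fredholm operator.

\subsection{A self-adjoint extension}

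Set
\begin{equation*}
  \cD_{\max}:=\{\psi\in L^2:D\psi\in L^2\}
  \qandq
  \cD:=\{\psi\in\cD_{\max}:\chi\psi^-\in H^1\}.
\end{equation*}

\begin{prop}
  \label{Prop_SelfAdjoint}
  The following hold:
  \begin{enumerate}
  \item
    $D$ is self-adjoint on $\cD$.
  \item
    If $\psi\in\cD_{\max}$ and $\psi^-$ is bounded near $Z$, then $\psi\in\cD$.
  \item
    $K:=\ker D|_\cD$ is finite-dimensional, and $D(\cD)=K^\perp\subseteq L^2$.
  \end{enumerate}
\end{prop}

\begin{proof}
  On $N$ the $L^2$ inner product defined by $\bp_0$ is the Euclidean one with a smooth positive weight $m$.
  For $\psi,\psi'\in\cD_{\max}$, integrating $\Inner{D((1-\chi_\varepsilon)\psi),\psi'}$ by parts gives
  \begin{equation*}
    G(\psi,\psi')
    :=\Inner{D\psi,\psi'}_{L^2}-\Inner{\psi,D\psi'}_{L^2}
    =\lim_{\varepsilon\to0}\int_N m\,\Inner{(\sigma_1\del_x\chi_\varepsilon+\sigma_2\del_y\chi_\varepsilon)\psi,\psi'}.
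  \end{equation*}
  Here $[D,\chi_\varepsilon]$ has been replaced by $[\Dm,\chi_\varepsilon]$.
  This does not change the limit, because the difference is uniformly bounded and supported in $\{r<\varepsilon\}$.

  Since $\sigma_1$ and $\sigma_2$ are off-diagonal, $G(\psi,\psi')=0$ whenever the $L^2$ norms of $\psi^-$ and $\psi'^-$ over $\{r<\varepsilon\}$ are $O(\varepsilon)$.
  By \eqref{Eq_Hardy}, this bound holds on $\cD$. It also holds for the spinors in (2).
  Thus $D|_\cD$ is symmetric, and the spinors in (2) lie in the domain of its adjoint.

  Let $\psi'$ be any element of that domain; in particular, $\psi'\in\cD_{\max}$.
  The above formula with $m=1$ computes the corresponding form $\mathring G$ of $\Dm$.
  If $u$ lies in the periodic domain of Proposition~\ref{Prop_Model}, then $\chi u/m\in\cD$ and, therefore,
  \begin{equation*}
    \mathring G(u,\chi\psi')=G(\chi u/m,\psi')=0.
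  \end{equation*}
  Since $\Dm$ is self-adjoint, $\chi\psi'^-\in H^1$. This proves (1) and (2).

  For (3) it suffices to show that $\cD$, with the graph norm, embeds compactly into $L^2$.
  Away from $Z$ this is Rellich's theorem, so it remains to show that the $L^2$ norm over $\{r<\varepsilon\}$ tends to zero uniformly on bounded subsets.
  By \eqref{Eq_Weighted} and \eqref{Eq_Identity}, the graph norm of $\psi$ controls $\del(\chi\psi^-)$ and $\del_{\bar z}(\chi\psi^+)$ in $L^2$.
  For $\psi^-$ the claim follows from \eqref{Eq_Hardy}.
  For $u:=\chi\psi^+(t,-)$ the identity $\del_{\bar z}(z^{1/2}u)=z^{1/2}\del_{\bar z}u$ holds across the origin, because no non-zero element of $H^{-1}(\C)$ is supported at a point.
  Hence $\Abs{z^{1/2}u}_{L^8}\lesssim\Abs{z^{1/2}u}_{H^1}\lesssim\Abs{\del_{\bar z}u}_{L^2}$.
  By Hölder's inequality, $\Abs{u}_{L^2(r<\varepsilon)}\lesssim\varepsilon^{1/4}\Abs{\del_{\bar z}u}_{L^2}$.
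  Squaring and integrating over $t$ finishes the proof.
\end{proof}

\subsection{The regularity of the displacement}
\label{Sec_Campanato}

The following is the reason why no derivatives are lost.

\begin{prop}
  \label{Prop_Regularity}
  The map $(\eta,\phi)\mapsto\phi-\Psi(\eta)$ is a bijection
  \begin{equation*}
    C^{1,\alpha}(Z,\C)\oplus\cX\to\{\psi\in\cD:D\psi\in\cY\}.
  \end{equation*}
\end{prop}

The proof iterates the next lemma.
Regard $c\in\C$ as a constant function on $Z$. By \eqref{Eq_Psi}, for $\rho\leq\delta/2$
\begin{equation}
  \label{Eq_PsiConstant}
  \Abs{\Psi(c)-c\Theta}_\rho\lesssim\rho^{3/2}\abs{c},\quad
  \Abs{\Psi(c)}_\rho\lesssim\rho\abs{c},\qandq
  \Abs{D\Psi(c)}_\rho\lesssim\rho^{1+\alpha}\abs{c}.
\end{equation}

\begin{lemma}
  \label{Lem_OneStep}
  Let $\rho\leq\delta/2$.
  If $\psi,D\psi\in L^2(C_\rho(t_0))$ and $\psi^-\in H^1(C_\rho(t_0))$,
  then there are $c\in\C$ and $Q\in\cQ_{t_0}$ such that for every $\theta\in(0,1/2]$
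  \begin{align*}
    \rho\abs{c}+\rho^2\abs{Q}&\lesssim\Abs{\psi}_\rho+\rho\Abs{D\psi}_\rho, \\
    \Abs{\psi-\Psi(c)-Q}_{\theta\rho}&\lesssim(\theta^{5/2}+\rho^{1/2})\Abs{\psi}_\rho+\rho\Abs{D\psi}_\rho.
  \end{align*}
\end{lemma}

\begin{proof}
  Restrict $\Dm\psi$ to $C_{\rho/2}$ and extend it by zero to the slab $\{\abs{t-t_0}<\rho/2\}$.
  The anti-periodic case of Proposition~\ref{Prop_Model}, with $L=\rho$, provides a spinor $u$ with $u^-\in H^1$ and $\Dm u=\Dm\psi$ on $C_{\rho/2}$.
  By \eqref{Eq_Model} and \eqref{Eq_Weighted},
  \begin{equation*}
    \Abs{u}_{\rho/2}\lesssim\rho\Abs{\Dm\psi}_{\rho/2}\lesssim\rho\Abs{\psi}_\rho+\rho\Abs{D\psi}_\rho.
  \end{equation*}
  Apply Proposition~\ref{Prop_Decay} to $\psi-u$ on $C_{\rho/2}$, and use \eqref{Eq_PsiConstant} to replace $c\Theta$ by $\Psi(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Regularity}]
  \setcounter{step}{0}
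  By \eqref{Eq_Psi}, $\Psi(\eta)\in L^2$, $D\Psi(\eta)\in\cY$, and $\Psi(\eta)^-$ is bounded.
  By Proposition~\ref{Prop_SelfAdjoint}~(2), the map takes values in the stated space.
  It is injective: by \eqref{Eq_Psi}, $\rho^{-1}\Abs{\Psi(\eta)}_{t_0,\rho}$ tends to a positive multiple of $\abs{\eta(t_0)}$ as $\rho\to0$, whereas $\Abs{\phi}_{t_0,\rho}=O(\rho^2)$ for $\phi\in\cX$ by \eqref{Eq_Hardy}.

  Surjectivity takes three steps.
  Let $\psi\in\cD$ with $D\psi\in\cY$, scaled so that $\Abs{\psi}_{L^2}+\Abs{D\psi}_\cY\leq1$.

  \begin{step}
    There is a $\rho_0>0$ such that for every $t_0\in Z$ there are $\eta(t_0)\in\C$ and $Q_{t_0}\in\cQ_{t_0}$ with $\abs{\eta(t_0)}+\abs{Q_{t_0}}\lesssim1$ and
    \begin{equation}
      \label{Eq_Pointwise}
      \Abs{\psi-\Psi(\eta(t_0))-Q_{t_0}}_{t_0,\rho}\lesssim\rho^{2+\alpha}
      \quad\text{for every } \rho\leq\rho_0.
    \end{equation}
  \end{step}

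  Let $C_0$ be the constant in the second estimate of Lemma~\ref{Lem_OneStep}.
  Since $2+\alpha<5/2$, it is possible to choose first $\theta\leq1/2$ and then $\rho_0\leq\delta/2$ with
  $C_0(\theta^{5/2}+\rho_0^{1/2})\leq\frac12\theta^{2+\alpha}$.
  Set $\rho_j:=\theta^j\rho_0$.
  Starting from $(c_0,Q_0):=(0,0)$, let $(c_{j+1}-c_j,Q_{j+1}-Q_j)$ be the pair obtained by applying Lemma~\ref{Lem_OneStep} to
  $\psi_j:=\psi-\Psi(c_j)-Q_j$ on $C_{\rho_j}(t_0)$.
  Set
  \begin{equation*}
    E_j:=\rho_j^{-2-\alpha}\Abs{\psi_j}_{\rho_j}
    \qandq
    n_j:=1+\abs{c_j}+\abs{Q_j}.
  \end{equation*}
  By \eqref{Eq_Sizes} and \eqref{Eq_PsiConstant}, $\Abs{D\psi_j}_{\rho_j}\lesssim\rho_j^{1+\alpha}n_j$.
  Therefore, for some constant $C$,
  \begin{align*}
    E_{j+1}&\leq\tfrac12E_j+Cn_j, \\
    \rho_j^{-1}\abs{c_{j+1}-c_j}+\abs{Q_{j+1}-Q_j}&\leq C\rho_j^\alpha(E_j+n_j).
  \end{align*}
  It follows that $\mu_j:=\max\{E_j,2Cn_j\}$ satisfies $\mu_{j+1}\leq(1+C'\rho_j^\alpha)\mu_j$.
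  Since $\mu_0\lesssim1$ and $\sum_j\rho_j^\alpha<\infty$, it follows that $\mu_j\lesssim1$.
  Hence $(c_j,Q_j)$ has a limit $(\eta(t_0),Q_{t_0})$, with $\abs{c_j-\eta(t_0)}\lesssim\rho_j^{1+\alpha}$ and $\abs{Q_j-Q_{t_0}}\lesssim\rho_j^\alpha$.
  By \eqref{Eq_Sizes} and \eqref{Eq_PsiConstant}, this proves \eqref{Eq_Pointwise} for $\rho=\rho_j$, and thus for every $\rho\leq\rho_0$.

  \begin{step}
    The function $\eta$ is of class $C^{1,\alpha}$.
  \end{step}

  Denote by $\eta_1(t_0)$ the coefficient $q_1$ of $Q_{t_0}$.
  Let $\rho:=\abs{t_1-t_0}$ be small and set $d:=\eta(t_1)-\eta(t_0)$.
  Since $C_\rho(t_0)\subseteq C_{2\rho}(t_1)$, \eqref{Eq_Pointwise} and \eqref{Eq_PsiConstant} give
  \begin{equation*}
    \Abs{d\,\Theta+Q_{t_1}-Q_{t_0}}_{t_0,\rho}\lesssim\rho^{2+\alpha}+\rho^{3/2}\abs{d}.
  \end{equation*}
  The coefficient of $z^{-1/2}$ in the first component of this spinor is the affine function
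  \begin{equation*}
    \ell(t):=d+\eta_1(t_1)(t-t_1)-\eta_1(t_0)(t-t_0).
  \end{equation*}
  Since $z^{-1/2}$ and $z^{1/2}$ are orthogonal on every circle,
  \begin{equation*}
    \sup_{\abs{t-t_0}\leq\rho}\abs{\ell(t)}\lesssim\rho^{1+\alpha}+\rho^{1/2}\abs{d}.
  \end{equation*}
  At $t=t_1$ this gives $\abs{d}\lesssim\rho$ for small $\rho$, so the right-hand side is $\lesssim\rho^{1+\alpha}$.
  The value of $\ell$ at $t_1$ and its slope now give
  \begin{equation*}
    \abs{\eta(t_1)-\eta(t_0)-\eta_1(t_0)(t_1-t_0)}\lesssim\rho^{1+\alpha}
    \qandq
    \abs{\eta_1(t_1)-\eta_1(t_0)}\lesssim\rho^\alpha.
  \end{equation*}
  Thus $\eta'=\eta_1\in C^\alpha$.

  \begin{step}
    The spinor $\phi:=\psi-\Psi(\eta)$ lies in $\cX$.
  \end{step}

  By \eqref{Eq_Psi}, $D\phi\in\cY$ and $\abs{\Psi(\eta-\eta(t_0))}\lesssim\rho r^{-1/2}$ on $C_\rho(t_0)$.
  Together with \eqref{Eq_Pointwise} and \eqref{Eq_Sizes} this gives $\Abs{\phi}_{t_0,\rho}\lesssim\rho^2$ for $\rho\leq\rho_0$.
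  The tube $\{r<\rho\}$ is covered by $O(1/\rho)$ such cylinders, so $\int_{r<\rho}\abs{\phi}^2\lesssim\rho^3$.
  Summing over dyadic $\rho$ shows that $\phi/r\in L^2$.
  By \eqref{Eq_Elliptic} and \eqref{Eq_Caccioppoli}, $\phi\in H^1$ and $[\del\phi]_1<\infty$.
  Hence $\psi$ is the image of $(-\eta,\phi)$.
\end{proof}

\section{The construction of the charts}
\label{Sec_Construction}

\begin{proof}[Proof of Theorem~\ref{Thm_Harm} and Theorem~\ref{Thm_Eig}]
  \setcounter{step}{0}
  The first four steps describe $\PEig$ near $(\bq_0,[\fl];[\Phi_0])$. The fifth assembles the atlas.

  \begin{step}
    Choice of finite-dimensional data.
  \end{step}

  Choose a non-zero $\beta\in C_c^\infty(B)$ with $\beta\geq0$.
  Since $X\setminus Z$ is connected, unique continuation shows that $\Inner{\beta\,\cdot\,,\cdot\,}_{L^2}$ is an inner product on $K$.
  After scaling $\beta$, there is an orthonormal basis $\kappa_0,\dots,\kappa_n$ of $K$ with $\kappa_0=\Phi_0$.
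  Define $\pi=(\pi_0,\dots,\pi_n)$ by
  \begin{equation*}
    \pi_k(\psi):=\Inner{\psi,\beta\kappa_k}_{L^2}.
  \end{equation*}
  This depends only on $\psi|_B$. In particular, $\pi(\Psi(\eta))=0$, and $\pi(\phi)=\pi(\Phi)$ if $\phi$ corresponds to $\Phi$.

  Let $\bp_0=(g;\gamma,\nabla)$.
  Let $A$ be a $1$--form with values in the skew-adjoint endomorphisms of $S$ which commute with $\gamma$.
  Then $(g;\gamma,\nabla+A)\in\Dir$, and this changes $D$ by $\gamma(A):=\sum_j\gamma(e_j)A(e_j)$, with $(e_j)$ an orthonormal frame.
  These endomorphisms are the imaginary quaternions, so at a point of $B$ their values on $\Phi_0$ fill out $\Phi_0^\perp$.
  The image of the bundle map $A\mapsto\gamma(A)\Phi_0$ thus contains the distinct hyperplanes $(\gamma(e_0)\Phi_0)^\perp$ and $(\gamma(e_1)\Phi_0)^\perp$.
  Hence this map is surjective over $B$, and there are smooth $A_0,\dots,A_n$ supported in $B$ with
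  \begin{equation*}
    \gamma(A_k)\Phi_0=\beta\kappa_k.
  \end{equation*}

  Denote their span by $V\subseteq T_{\bp_0}\Dir$; it has dimension $n+1$.
  Denote its $L^2$ orthogonal complement by $T$.
  The projection onto $T$ is bounded in every Sobolev norm, so $T$ is a tame Fréchet space.
  Choose a chart $\bp\mapsto(y,A)\in T\times V$ of $\Dir$ centred at $\bp_0$ whose derivative at $\bp_0$ is the identity.

  \begin{step}
    Application of the implicit function theorem.
  \end{step}

  With $\bq=((y,A),\lambda)$ consider the equations
  \begin{equation}
    \label{Eq_System}
    P_{\bq,\eta}\phi=0
    \qandq
    \pi(\phi)=(1,\tau).
  \end{equation}
  The parameter is $\xi=(y,\lambda,\tau)\in T\times\R\times\R^n$, and the unknown is $(A,\eta,\phi)\in V\times C^{1,\alpha}(Z,\C)\times\cX$.
  By Proposition~\ref{Prop_Smooth}, they describe the zero set of a smooth map with values in $\cY\oplus\R^{n+1}$.
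  At $\xi_0:=(0,\lambda_0,0)$ and $(0,0,\Phi_0)$ its derivative with respect to the unknown is
  \begin{equation}
    \label{Eq_Linearisation}
    (A,\eta,\phi)\mapsto\bigl(D\psi+\gamma(A)\Phi_0,\ \pi(\psi)\bigr)
    \quad\text{with}\quad
    \psi:=\phi-\Psi(\eta).
  \end{equation}
  By Proposition~\ref{Prop_Regularity}, $\psi$ may replace $(\eta,\phi)$ as the variable, ranging over $\cD\cap D^{-1}\cY$.
  By Proposition~\ref{Prop_SelfAdjoint}, on this space $D$ has kernel $K$ and image $\cY\cap K^\perp$.
  By Step~1, $\pi|_K$ is an isomorphism, and $A\mapsto\gamma(A)\Phi_0$ maps $V$ isomorphically onto the complement $\beta K$ of $\cY\cap K^\perp$ in $\cY$.
  Therefore, \eqref{Eq_Linearisation} is bijective.
  By Theorem~\ref{Thm_IFT}, the nearby solutions of \eqref{Eq_System} form a smooth family $(A(\xi),\eta(\xi),\phi(\xi))$.
  Set $\bq(\xi):=((y,A(\xi)),\lambda)$, and denote by $\Phi(\xi)$ the spinor corresponding to $\phi(\xi)$.

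  \begin{step}
    There is an open neighbourhood $\cW$ of $(\bq_0,0,0)$ in $(\Dir\times\R)\times C^{1,\alpha}(Z,\C)\times\R^n$ such that every solution of \eqref{Eq_System} with $(\bq,\eta,\tau)\in\cW$ belongs to this family.
  \end{step}

  The operator $(D,\pi)\colon\cX\to\cY\oplus\R^{n+1}$ is a restriction of the isomorphism \eqref{Eq_Linearisation}, so it is bounded below.
  The same then holds for $(P_{\bq,\eta},\pi)$, uniformly for $(\bq,\eta)$ near $(\bq_0,0)$.
  Every solution of \eqref{Eq_System} with such $(\bq,\eta)$ thus satisfies
  \begin{equation}
    \label{Eq_Close}
    \Abs{\phi-\Phi_0}_\cX\lesssim\Abs{P_{\bq,\eta}\Phi_0}_\cY+\abs{\tau}.
  \end{equation}
  The right-hand side tends to zero as $(\bq,\eta,\tau)\to(\bq_0,0,0)$. This proves the claim.

  By \eqref{Eq_Normalised} and \eqref{Eq_Hardy}, for small $\rho$ one has $\Abs{\Phi_0}_{t_0,\rho}\gtrsim\rho^2$ and $\Abs{\phi-\Phi_0}_{t_0,\rho}\lesssim\rho^2\Abs{\phi-\Phi_0}_\cX$.
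  By \eqref{Eq_Close}, after shrinking $\cW$, these solutions also satisfy
  \begin{equation}
    \label{Eq_Lower}
    \Abs{\phi}_{t_0,\rho}\gtrsim\rho^2
    \quad\text{for every $t_0\in Z$ and every small $\rho$.}
  \end{equation}
  Choose $\cW$ to be a product whose second factor is a ball centred at $0$, and hence is invariant under translations in $t$.
  Denote by $\Xi$ the open set of those $\xi$ with $(\bq(\xi),\eta(\xi),\tau)\in\cW$.

  \begin{step}
    The map $\xi\mapsto\eta(\xi)$ is smooth from $\Xi$ to $C^\infty(Z,\C)$, and every $\Phi(\xi)$ is non-degenerate.
  \end{step}

  Define diffeomorphisms $f_s$ of $X$ by $f_s(t,z):=(t+s\chi,z)$ on $N$ and by the identity elsewhere.
  Lift them to isometries of $S$ using an orthonormal trivialisation over $N$.
  The spinor $f_s^*\Phi(\xi)$ solves the Dirac equation with parameter $f_s^*\bq(\xi)$.
  It is branched along the graph of $\eta(\xi)(\,\cdot+s)$, satisfies \eqref{Eq_Growth}, and agrees with $\Phi(\xi)$ on $B$.
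  By Proposition~\ref{Prop_Smooth}~(2), it defines a solution of \eqref{Eq_System} with the same $\lambda$ and $\tau$.
  For $(s,\xi)$ in a neighbourhood of $\{0\}\times\Xi$, Step~3 applies to this solution. Therefore,
  \begin{equation*}
    \eta(\xi)(t+s)=\eta(y_s,\lambda,\tau)(t),
  \end{equation*}
  where $y_s$ is the $T$--coordinate of $f_s^*\bq(\xi)$.
  For fixed $t$ the right-hand side is smooth in $(s,\xi)$.
  Thus $(\xi,t)\mapsto\eta(\xi)(t)$ is smooth on $\Xi\times Z$. Since $Z$ is compact, this is the first assertion.

  Proposition~\ref{Prop_Leading} now applies to $\Phi(\xi)$.
  If its coefficient $(h_+,h_-)$ vanished at a point $p=F(t_0,0)$, then $\abs{\Phi(\xi)}=O(\dist(-,p))$.
  This would give $\Abs{\phi(\xi)}_{t_0,\rho}=O(\rho^{5/2})$, contradicting \eqref{Eq_Lower}.

  \begin{step}
    The atlas.
  \end{step}

  Denote by $\cO\subseteq\PEig$ the set of those $(\bq,[\fl_\eta];[\Phi])$ for which $\pi_0(\Phi)\neq0$ and $(\bq,\eta,\tau)\in\cW$, where
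  \begin{equation*}
    \tau_k:=\pi_k(\Phi)/\pi_0(\Phi)\quad\text{for } k=1,\dots,n.
  \end{equation*}
  In the natural topology of Remark~\ref{Rmk_Topology}, $\cO$ is open and $\xi=(y,\lambda,\tau)$ is continuous on $\cO$.
  By Proposition~\ref{Prop_Smooth}~(2) and Steps~3 and~4, $\xi\colon\cO\to\Xi$ is a bijection with inverse
  \begin{equation*}
    \xi\mapsto(\bq(\xi),[\fl_{\eta(\xi)}];[\Phi(\xi)]).
  \end{equation*}
  The first two entries of the inverse are smooth.
  The third is continuous, because $\Phi=(\tilde U\phi)\circ F^{-1}$ depends continuously in $L^2$ on $\tilde U\phi\in L^2$ and $F\in C^1$.
  Hence $\xi\colon\cO\to\Xi$ is a homeomorphism. These maps are the charts.

  Let $\xi'=(y',\lambda,\tau')$ be a second chart, with ball $B'$.
  On the overlap, $\tau'$ consists of ratios of pairings of $\Phi(\xi)$ with fixed smooth $S^*$--valued densities $\omega$ supported in $B'$.
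  Here $\fl_{\eta(\xi)}|_{B'}$ is trivialised locally in $\xi$, and the choice of sign cancels in the ratios.
  By the change of variables formula,
  \begin{equation*}
    \int\Inner{\omega,\Phi(\xi)}=\int\Inner{\omega\circ F,\tilde U\phi(\xi)}\,\abs{\det\mathrm{d}F}.
  \end{equation*}
  This is smooth in $\xi$, so $\tau'$ is a smooth function of $\xi$.

  A smooth map from an open subset of a graded Fréchet space to a finite-dimensional space is tame smooth.
  Indeed, the map and each of its derivatives are continuous, hence locally bounded, and a local bound is a tame estimate.
  Therefore, $\tau'(\xi)$ and $A(\xi)$ are tame smooth.
  So is $y'(\xi)$, because it is obtained from $(y,A(\xi))$ by a change of charts of $\Dir$ followed by a tame projection.
  This makes $\PEig$ a tame Fréchet manifold.

  In these charts $\pr_\Dir$ is
  \begin{equation*}
    T\times\R^{n+1}\supseteq\Xi\to T\times V,\qquad
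    (y,\lambda,\tau)\mapsto(y,A(y,\lambda,\tau)).
  \end{equation*}
  Since $\dim V=n+1$, it is uniformly Fredholm of index $0$.
  Moreover, $\lambda$ is a coordinate. This proves Theorem~\ref{Thm_Eig}.
  Setting $\lambda=0$ yields a tame atlas for $\PHarm$, with charts in $T\times\R^n$, in which $\pr_\Dir$ is $(y,\tau)\mapsto(y,A(y,0,\tau))$.
  Its index is $n-(n+1)=-1$. This proves Theorem~\ref{Thm_Harm}.
\end{proof}

\end{document}
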